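\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[Short proofs for the most visited sites]
{Short proofs for the most visited sites of planar Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J65}

\begin{abstract}
Cammarota and M\"orters proved Taylor's conjecture that planar Brownian
motion has a level set of positive Hausdorff measure for the gauge
$\log(1/s)^{-\alpha}$ if $\alpha<1$, and none if $\alpha>1$. We give a short
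proof from textbook facts, based on an exact computation for crossings of
concentric annuli. It includes the case $\alpha=1$, recently settled by Zhao
and Zhao. We also reduce the lower bound of Cammarota and M\"orters at typical
points of infinite multiplicity to one application of the Borel--Cantelli
lemma, and we correct its constant.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Throughout, $(B_t\colon t\ge0)$ is a Brownian motion in the plane started at
the origin, and $\Lambda_x=\{t\ge0\colon B_t=x\}$ is its level set at
$x\in\R^2$. Almost surely some level sets are uncountable, by Dvoretzky,
Erd\H{o}s and Kakutani~(1958), while all of them have dimension zero, by
Kaufman~(1969). Their size is therefore measured by the Hausdorff measures
\[
\HH^\phi(E)=\lim_{\delta\downarrow0}\,\inf\Big\{\sum_i\phi(|I_i|)\colon
E\subset\bigcup_i I_i,\ I_i\text{ intervals of length }0<|I_i|<\delta\Big\},
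\]
where the gauge $\phi$ is increasing and right continuous near zero, with
$\phi(0+)=0$. Taylor~(1986, Problem~5) asked for which gauges all level sets
are null. For $\phi_\alpha(s)=\log(1/s)^{-\alpha}$ he conjectured that this is
the case when $\alpha>1$ and not when $\alpha<1$.

Cammarota and M\"orters~(2012) confirmed the conjecture. Their lower bound
starts from the measures on points of infinite multiplicity constructed by
Bass, Burdzy and Khoshnevisan~(1994). It then uses heat kernel estimates for
excursion lifetimes, the asymptotics of a Laplace exponent, the law of the
iterated logarithm of Bertoin and Caballero~(1995), and the Rogers--Taylor
density theorem. Zhao and Zhao~(2026) recently answered Taylor's question for
all gauges. They apply the second moment method to a binary tree of time
intervals whose lengths are squared in each generation. At each node the path
has to meet deadlines, wait between returns, and stay in a given disc. The
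probabilities of these events are estimated recursively, and a further argument
leads from positive probability to probability one.

The aim of this note is to give simpler proofs. The idea is to keep time out of
the probabilistic part of the lower bounds. We record only which circles the
path hits, and in which order, and we convert distances into durations at the
very end, by H\"older continuity.

\begin{theorem}\label{lower}
Almost surely there exists $x\in\R^2$ with $\HH^{\phi_1}(\Lambda_x)>0$.
\end{theorem}

\begin{theorem}\label{upper}
Almost surely, $\HH^\phi(\Lambda_x)=0$ for every $x\in\R^2$ and every gauge
$\phi$ with $\liminf_{\eps\downarrow0}\phi(\eps)\log(1/\eps)=0$.
\end{theorem}

The point in Theorem~\ref{lower} has $\HH^\phi(\Lambda_x)=\infty$ whenever
$\phi(\eps)\log(1/\eps)\to\infty$, so the two theorems contain Taylor's
conjecture. In this form they are due to Zhao and Zhao. Theorem~\ref{upper}
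with a limit in place of the lower limit is Theorem~1.2 of Cammarota and
M\"orters.

Theorem~\ref{lower} is proved in Section~2.1. The proof shares with that of
Zhao and Zhao the binary tree, the squaring of scales, and the chronological
ordering in the two-point estimate. Binary nesting goes back to Dvoretzky et
al.~(1958); see also M\"orters and Peres~(2010, Theorem~9.24). Our nodes,
however, are crossings of annuli, as in the second moment method of Dembo,
Peres, Rosen and Zeitouni~(2001). Such crossings form a Galton--Watson tree, a
fact exploited for instance by Belius and Kistler~(2017). When the radii are
squared in each generation, this tree is binary for $n$ generations with
probability exactly $(2/27)^{2^n-1}$. This identity replaces all estimates on
timing and confinement, and the second moment then gives probability one
directly. The proof of Theorem~\ref{upper}, in Section~3.1, is a variant of the
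first moment argument of Cammarota and M\"orters.

Their Theorem~1.1 also describes \emph{typical} points of infinite
multiplicity. Write $\ball(x,r)$ for the open disc of radius $r$ about $x$, and
$\tau$ for the exit time from $\ball=\ball(0,1)$. For $0<a<\frac12$ let
$\beta_a$ be the measure of Bass et al.~(1994), recalled in Section~2.2. It is
carried by the points $x\in\ball$ for which the number of excursions from $x$
that reach $\partial\ball(x,r)$ before time $\tau$ is asymptotic to
$a\log(1/r)$.

\begin{theorem}\label{typical}
Let $0<a<\frac12$ and $\varphi(\eps)=\log\log\log(1/\eps)/\log(1/\eps)$. Almost
surely,
\[
\HH^\varphi(\Lambda_x)=\frac a2\qquad\text{for $\beta_a$-almost every }x.
\]
\end{theorem}

The inequality `$\ge$' is Theorem~1.1 of Cammarota and M\"orters with its
constant corrected. The arXiv version of their paper states the lower bound
$a\sqrt{\pi/2}$. A superfluous factor $\sqrt{2\pi}$ enters in the passage to
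polar coordinates in their Lemma~2.7, and without it their argument gives
$a/2$. We prove `$\ge$' in Section~2.2 from the gaps of a Poisson process. The
only input from Bass et al.\ is the formula that characterises $\beta_a$, and
it plays no part in Theorems~\ref{lower} and~\ref{upper}. The inequality
`$\le$', proved in Section~3.2, serves only to show that no constant larger
than $a/2$ is possible.

\section{Proof of the lower bounds}

Besides the strong Markov property, neighbourhood recurrence and the polarity
of points, we use three standard facts; see M\"orters and Peres~(2010).

\emph{The annulus formula.} If $0<u<v<w$, Brownian motion started at distance
$v$ from a point reaches distance $u$ before distance $w$ with probability
$\log(w/v)/\log(w/u)$.

\emph{H\"older continuity.} The path is locally H\"older continuous of every
order below $\frac12$. So, almost surely, for all $T>0$ and $b>1$, all
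sufficiently small $r$, and all intervals $I\subset[0,T]$,
\begin{equation}\label{holder}
|I|\le r^{2b}\quad\Longrightarrow\quad\diam B(I)<r/2 .
\end{equation}

\emph{The mass distribution principle.} If $\phi$ is continuous and a measure
$\mu$ satisfies $\mu(I)\le C\phi(|I|)$ for all sufficiently short open
intervals $I$, then $\HH^\phi(E)\ge\mu(E)/C$ for every Borel set~$E$.

\subsection{A point with a large level set}

For $x\in\R^2$ and $0<r<1$ put $t_0=0$ and, for $j\ge1$,
\[
s_j=\inf\{t\ge t_{j-1}\colon|B_t-x|\le r^2\},\qquad
t_j=\inf\{t\ge s_j\colon|B_t-x|=r\}.
\]
These stopping times are finite by recurrence, and jointly measurable in $x$
and the path. We call the intervals $[s_j,t_j]$ the \emph{$r$-visits} to $x$.
They are disjoint and cover $\{t\colon|B_t-x|\le r^2\}$. Hence every
$r^2$-visit to $x$ lies in a unique $r$-visit, and we call it a \emph{child} of
that visit. We say that every visit is \emph{$0$-binary}, and that a visit is
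\emph{$(n+1)$-binary} if it has exactly two children and both are $n$-binary.

Fix $0<\rho<\frac12$, and let $r_k=\rho^{2^k}$ and $U=[1,2]^2$. For $x\in U$
let $E_n(x)$ be the event that the first $r_0$-visit to $x$ is $n$-binary.
These events decrease in $n$. Let $A_n$ be the area of the set of $x\in U$ for
which $E_n(x)$ occurs.

\begin{prop}\label{survive}
As $\rho\downarrow0$ we have $\prob(A_n>0\text{ for all }n)\to1$.
\end{prop}

We first deduce the theorem from this proposition.

\begin{proof}[Proof of Theorem~\ref{lower}]
By recurrence, the path comes within distance $r_1$ of every point of $U$ by
some finite time, and at some later time $T$ it is outside $\ball(0,4)$. So the
first $r_0$-visit to every point of $U$ lies in $[0,T]$.

Suppose that $A_n>0$ for all $n$, and pick $x_n\in U$ such that $E_n(x_n)$
occurs. The first $r_0$-visit to $x_n$ has $2^n$ descendants in generation $n$.
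Let $\mu_n$ be the uniform distribution on their starting times. Along a
subsequence, $x_n$ converges to a point $x$ and $\mu_n$ converges weakly to a
probability measure $\mu$ on $[0,T]$. Since
$\int|B_t-x_n|\,\mu_n(dt)=r_{n+1}\to0$, we have $\int|B_t-x|\,\mu(dt)=0$, that
is, $\mu(\Lambda_x)=1$.

Let $I$ be a short open interval, and choose $k$ with
$r_{k+3}<|I|\le r_{k+2}=r_k^4$. Between two $r_k$-visits to a point the path
moves a distance of at least $r_k-r_k^2>r_k/2$. By \eqref{holder} with $b=2$,
the set $I\cap[0,T]$ therefore meets at most one $r_k$-visit to $x_n$. Hence
$\mu_n(I)\le2^{-k}$ for all $n\ge k$, and as $I$ is open,
\[
\mu(I)\le2^{-k}=8\log(1/\rho)\,\phi_1(r_{k+3})\le8\log(1/\rho)\,\phi_1(|I|).
\]
The mass distribution principle gives
$\HH^{\phi_1}(\Lambda_x)\ge1/(8\log(1/\rho))>0$. Letting $\rho\downarrow0$ in
Proposition~\ref{survive} completes the proof.
\end{proof}

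The proposition rests on the following computation. Put $p=2/27$ and
$q_n=p^{2^n-1}$.

\begin{lemma}\label{moments}
Let $x,y\in U$ and $m,n\ge0$. Then $\prob(E_n(x))=q_n$, and
\[
\prob\big(E_n(x)\cap E_n(y)\big)\le(q_n/q_m)^2\qquad\text{if }|x-y|>2r_m .
\]
\end{lemma}

\begin{proof}
We claim that, for every $r$, an $r$-visit to $x$ is $n$-binary with
conditional probability $q_n$, given the path up to its start. This is clear
for $n=0$. As $|x|>1$, the visit starts at distance exactly $r^2$ from $x$.
From there the path reaches distance $r^4$ before distance $r$ with probability
$\frac13$, by the annulus formula. If it does not, the visit ends. If it does,
a child begins, and at the end of that child the path is again at distance
$r^2$. By the strong Markov property and induction, the visit is $(n+1)$-binary
with conditional probability
\[
\tfrac13\,q_n\cdot\tfrac13\,q_n\cdot\tfrac23=p\,q_n^2=q_{n+1}.
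\]
This proves the claim, and hence the first assertion.

The second assertion is trivial if $m>n$, so let $m\le n$. Consider the first
$2^m$ of the $r_m$-visits to $x$ and the first $2^m$ of the $r_m$-visits to
$y$. On $E_n(x)\cap E_n(y)$ all of them are $(n-m)$-binary. They are pairwise
disjoint, because $|x-y|>2r_m$. List them in chronological order. The start of
the $i$th visit in the list is a stopping time, being the $i$th smallest of
finitely many stopping times. At that time we know whether it is a visit to $x$
or to $y$, and which of the earlier ones were $(n-m)$-binary. Applying the
claim at these $2^{m+1}$ times in turn gives
\[
\prob\big(E_n(x)\cap E_n(y)\big)\le(q_{n-m})^{2^{m+1}}
=p^{2(2^n-2^m)}=(q_n/q_m)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{survive}]
By Lemma~\ref{moments}, $\E A_n=q_n$, and the pairs $(x,y)\in U^2$ with
$|x-y|>2r_0$ contribute at most $q_n^2$ to $\E[A_n^2]$. For $m\ge1$ the pairs
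with $2r_m<|x-y|\le2r_{m-1}$ have measure at most $4\pi r_{m-1}^2=4\pi r_m$.
Thus
\[
\frac{\E[A_n^2]}{(\E A_n)^2}\le1+4\pi\sum_{m\ge1}\frac{r_m}{q_m^2}
\le1+4\pi\sum_{m\ge1}\Big(\frac\rho{p^2}\Big)^{2^m}=:K(\rho).
\]
By the Cauchy--Schwarz inequality, $\prob(A_n>0)\ge1/K(\rho)$ for every $n$.
The events $\{A_n>0\}$ decrease, and $K(\rho)\to1$ as $\rho\downarrow0$.
\end{proof}

\subsection{Typical points}

We recall the description of $\beta_a$ from Bass et al.~(1994, Lemma~5.1 and
Theorem~5.2). For $x\in\ball\setminus\{0\}$ let $H^x$ be the $\sigma$-finite
law of Brownian excursions from $x$ to $x$ in $\ball\setminus\{x\}$, normalised
so that
\begin{equation}\label{rate}
\lambda(r):=H^x\big(\text{the excursion reaches }\partial\ball(x,r)\big)
\sim a\log(1/r)\qquad\text{as }r\downarrow0.
\end{equation}
Take a Poisson process of pairs $(s,e_s)$, $s\ge0$, with intensity
$\Leb\otimes H^x$, and call $s$ the \emph{label} of the excursion $e_s$. A
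continuous path $Z^x$ of finite duration is formed from three independent
pieces. The first is a Brownian motion from $0$, conditioned to reach $x$
before $\partial\ball$ and stopped on arrival. The second consists of the
excursions with labels in $[0,1]$, in the order of their labels. The third is a
Brownian motion from $x$, stopped at $\partial\ball$. The measure $\beta_a$ is
a function of the stopped path $B_{[0,\tau]}$, and it is characterised by
\begin{equation}\label{palm}
\E\int f(x,B_{[0,\tau]})\,\beta_a(dx)=\int_\ball\E f(x,Z^x)\,w_a(x)\,dx
\qquad\text{for all measurable }f\ge0 .
\end{equation}
Here $w_a$ is a positive deterministic weight whose form we do not need.

By \eqref{palm}, a measurable property of a point and a path holds almost
surely at $\beta_a$-almost every point if and only if, for Lebesgue almost
every $x$, it holds almost surely for $(x,Z^x)$. In particular, for almost
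every $x$ the path $Z=Z^x$ almost surely satisfies \eqref{holder}. We fix such
an $x$, and it remains to bound the measure of $\Lambda=\{t\colon Z_t=x\}$.
(This is a measurable function of the point and the path, since by compactness
finite covers by rational open intervals suffice.)

For $0\le s\le1$ let $\xi(s)$ be the total duration of the first piece and of
the excursions with labels at most $s$. The excursion $e_s$ occupies the time
interval $[\xi(s-),\xi(s)]$, and $\Lambda$ consists of $\xi([0,1])$ and the
countably many starting times of excursions. Let $\Pi(r)\subset[0,\infty)$ be
the set of labels of the excursions that reach $\partial\ball(x,r)$. It is a
Poisson process of rate $\lambda(r)$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{typical}]
Fix $b>1$. In this proof let $r_k=\exp(-b^k)$ and
$\ell_k=b\log k/\lambda(r_k)$, for large $k$. A given interval of length
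$\ell_k$ misses $\Pi(r_k)$ with probability $k^{-b}$, which is summable. By the
Borel--Cantelli lemma and Fubini's theorem, the sets
\[
G_m=\big\{s\in[0,1]\colon(s,s+\ell_k]\text{ meets }\Pi(r_k)
\text{ for all }k\ge m\big\}
\]
almost surely satisfy $\Leb(G_m)\uparrow1$.

Fix $m$, let $I$ be a short interval, and choose $k\ge m$ with
$r_{k+1}^{2b}<|I|\le r_k^{2b}$. Suppose that $s<s'$ are points of $G_m$ with
$\xi(s),\xi(s')\in I$. All excursions with labels in $(s,s']$ take place during
$I$, so by \eqref{holder} none of them reaches $\partial\ball(x,r_k)$. As
$s\in G_m$, this forces $s'-s<\ell_k$. Now
\[
\ell_k\sim\frac{\log k}{a\,b^{k-1}}\qquad\text{and}\qquad
\varphi(|I|)\ge\varphi(r_{k+1}^{2b})\sim\frac{\log k}{2\,b^{k+2}},
\]
so for all sufficiently short $I$,
\[
\Leb\{s\in G_m\colon\xi(s)\in I\}\le\ell_k\le\frac{2b^4}{a}\,\varphi(|I|).
\]
The left side defines a measure on $\Lambda$ of total mass $\Leb(G_m)$. Hence
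$\HH^\varphi(\Lambda)\ge a\Leb(G_m)/(2b^4)$ by the mass distribution principle.
Letting $m\to\infty$ and $b\downarrow1$ gives $\HH^\varphi(\Lambda)\ge a/2$.
\end{proof}

\section{Proof of the upper bounds}

Here we need the following well-known converse to \eqref{holder}.

\begin{lemma}\label{fast}
Almost surely, for all $T>0$ and $b>1$ and all sufficiently small $r$, every
interval $I\subset[0,T]$ with $\diam B(I)\le2r$ has length at most $r^{2/b}$.
\end{lemma}

\begin{proof}
We may fix $T$ and $b$. Choose $0<\delta<2-2/b$. The increments of $B$ over the
intervals $[(j-1)/n^2,j/n^2]$, $1\le j\le Tn^2$, are independent, and each has
modulus at most $2/n$ with probability $\theta=\prob(|B_1|\le2)<1$. The
probability of a run of $\lceil n^\delta\rceil$ such increments is at most
$Tn^2\theta^{n^\delta}$, so almost surely there is no such run for large $n$.
Taking $n=\lfloor1/r\rfloor$ gives $|I|\le(n^\delta+2)/n^2\le r^{2/b}$ for
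small $r$.
\end{proof}

\subsection{All points}

We count the visits defined in Section~2.1.

\begin{proof}[Proof of Theorem~\ref{upper}]
Fix an integer $R\ge1$, and let $\tau_R$ be the exit time from $\ball(0,R)$.
For $r=e^{-n}\le1/(2R)$ choose $O(e^{4n})$ points $z\in\ball(0,R)$ such that
the discs $\ball(z,r^2)$ cover $\ball(0,R)$. We have
$\ball(0,R)\subset\ball(z,2R)$. So, given the path up to the end of an
$r$-visit to $z$, the next one starts before $\tau_R$ with probability at most
\[
\frac{\log(2R/r)}{\log(2R/r^2)}\le\frac23 .
\]
The probability that some $z$ has more than $12n$ such visits starting before
$\tau_R$ is therefore $O(e^{4n}(2/3)^{12n})$, which is summable. Almost surely
this happens for only finitely many $n$.

If $x\in\ball(z,r^2)$, then the $r$-visits to $z$ cover $\Lambda_x$. By
Lemma~\ref{fast} with $b=2$, for large $n$ each of them meets $[0,\tau_R)$ in
an interval of length at most $r$. Taking $n=\lceil\log(1/\eps)\rceil$, we see
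that for all small $\eps$ and all $x$ the set $\Lambda_x\cap[0,\tau_R)$ is
covered by $12\lceil\log(1/\eps)\rceil$ intervals of length $\eps$. Hence, for
all $x$ and $\phi$,
\begin{equation}\label{twelve}
\HH^\phi\big(\Lambda_x\cap[0,\tau_R)\big)
\le12\liminf_{\eps\downarrow0}\phi(\eps)\log(1/\eps).
\end{equation}
Now let $R\to\infty$.
\end{proof}

\subsection{Sharpness of the constant at typical points}

We use the notation of Section~2.2. The covering follows the classical scheme
for exact Hausdorff measures, as in Taylor and Wendel~(1966): use an efficient
interval wherever there is one, and show that the rest is negligible.

\begin{proof}[Proof of the upper bound in Theorem~\ref{typical}]
Points are polar and $\beta_a$ is determined by time $\tau$, so almost surely
$\beta_a$-almost every point is not visited after $\tau$. By \eqref{palm} it
suffices to show that $\HH^\varphi(\xi([0,1]))\le a/2$ almost surely, and we
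may assume that $Z$ satisfies the conclusion of Lemma~\ref{fast}.

Fix $b>1$. In this proof let $r_k=\exp(-k^{3k})$, $\lambda_k=\lambda(r_k)$ and
$\ell_k=\log k/(b\lambda_k)$, for large $k$. A \emph{$k$-gap} is an interval
$J=[u,v)$ with $u\le1$ whose endpoints are consecutive points of
$\{0\}\cup\Pi(r_k)$. Call it \emph{long} if $v-u\ge\ell_k$. During the time
interval spanned by $\xi(J\cap[0,1])$ the path stays in $\ball(x,r_k)$. By
Lemma~\ref{fast}, for large $k$ this set is covered by one interval of length
$r_k^{2/b}$. By \eqref{rate}, the cost of that interval is
\begin{equation}\label{cost}
\varphi(r_k^{2/b})\sim\frac{b\log k}{2k^{3k}}\sim\frac{ab^2}2\,\ell_k .
\end{equation}

Fix a large $n$, and call $s\ge0$ \emph{bad} if $(s,s+\ell_k]$ meets $\Pi(r_k)$
for all $n\le k\le2n$. If $s$ is bad, then either $(s,s+\ell_{k+1}]$ meets
$\Pi(r_k)$ for one of these $k$, or $(s+\ell_{k+1},s+\ell_k]$ meets $\Pi(r_k)$
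for all of them. The latter intervals are disjoint, and
$\lambda_k\ell_{k+1}=O(k^{-3}\log k)$. So a fixed $s$ is bad with probability
\[
\gamma_n\le\sum_{k=n}^{2n}\lambda_k\ell_{k+1}
+\prod_{k=n}^{2n}\big(1-k^{-1/b}\big)=O(1/n).
\]
Let $N_n$ be the number of $2n$-gaps with a bad left endpoint. Whether $s$ is
bad depends only on the excursions with labels greater than $s$, and the
Poisson process starts afresh at each point of $\Pi(r_{2n})$. Hence
$\E N_n=(1+\lambda_{2n})\gamma_n$ and $\E[\ell_{2n}N_n]=O(n^{-1}\log n)$. By
Fatou's lemma, $\liminf_n\ell_{2n}N_n=0$ almost surely.

Every other $2n$-gap lies in a long $k$-gap for some $n\le k\le2n$. Gaps are
nested or disjoint, so the maximal ones among these long gaps are disjoint.
Their total length is at most $v_n$, the first point of $\Pi(r_n)$ after $1$,
and $v_n\to1$ almost surely. Together with the $N_n$ exceptional gaps they
cover $[0,1]$. By \eqref{cost},
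\[
\HH^\varphi\big(\xi([0,1])\big)
\le\frac{ab^2}2\,\liminf_{n\to\infty}\,(v_n+\ell_{2n}N_n)=\frac{ab^2}2 .
\]
Letting $b\downarrow1$ completes the proof.
\end{proof}

\section{Outlook}

Zhao and Zhao~(2026) show that $\sup_x\HH^{\phi_1}(\Lambda_x)$ is almost surely
constant, and they leave its value open. The proofs above give explicit bounds.
Since $K(\rho)<\infty$ for all $\rho<p^2$, the constant is at least
$1/(16\log(27/2))>1/42$, and by \eqref{twelve} it is at most $12$. We have not
optimised either bound. An exact answer would presumably require comparing the
binary tree with all other trees of visits.

The restriction $a<\frac12$ enters the proof of Theorem~\ref{typical} only
through \eqref{palm}. A\"id\'ekon, Hu and Shi~(2020) construct measures
characterised by a formula of the same kind for all $0<a<2$.

\end{document}
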